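\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\N}[2]{\|#1\|_{(#2)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{Sharp convergence rates in homogenization of elliptic systems
on substitution tilings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic systems in divergence form whose bounded measurable
coefficients are carried by a primitive self-similar tiling. Infinitely many
tile orientations are allowed, and neither finite local complexity nor almost
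periodicity is assumed. We show that the convergence rate in $L^2$ is
$\e^{\min\{\gamma,1\}}$ up to explicit logarithms, where $\gamma$ is computed
from the eigenvalues of a finite matrix and does not depend on the contrast.
For $\gamma<1$ we identify the leading term of the error, and we prove matching
lower bounds in the plane and for translational substitutions. On the pinwheel
tiling, conductivity homogenizes at the rate $\e|\log\e|$, whereas the exact
rate for a generic elastic polycrystal is $\e^\gamma$ with
$\gamma=2\log_5\frac{125}{14+9\sqrt{41}}\approx0.692$.
\end{abstract}

\section{Introduction}

This paper determines how fast solutions of the Dirichlet problem for
\[
\LL_\e=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0,
\]
converge when $A$ is carried by a self-similar tiling of $\R^d$, $d\ge2$. The
unknown takes values in $\R^m$, and $A$ takes values in the space $\M$ of linear
maps of $\R^{m\times d}$. We assume that $A$ is measurable and that, for some
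$\mu>0$,
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|
\qquad\text{for }\xi\in\R^{m\times d}\text{ and a.e. }y.
\end{equation}

A \emph{substitution} consists of bounded Lipschitz domains $D_1,\dots,D_N$, a
number $\theta>1$, and dissections
\[
\theta D_i=\bigcup_{(j,h)\in\mathcal S_i}hD_j\qquad(\text{disjoint, up to a null set}),
\]
where $\mathcal S_i$ is finite and each $h$ is an isometry. For an isometry $g$,
the \emph{$n$-supertile} $(i,g)$ of type $i$ is the set $g(\theta^nD_i)$, with
$i$ and $g$ retained as data. Tiles are $0$-supertiles. For $n\ge1$ it is
subdivided into the $(n-1)$-supertiles $(j,g\circ h_n)$, where
$(j,h)\in\mathcal S_i$ and $h_n(y)=\theta^{n-1}h(\theta^{1-n}y)$. We assume
\emph{primitivity}: for some $n_0$, every $n_0$-supertile contains tiles of all
types. We fix a \emph{substitution tiling}. By this we mean tilings $\T_n$ of
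$\R^d$ by $n$-supertiles, $n\ge0$, such that $\T_n$ is the subdivision of
$\T_{n+1}$, and every finite family of tiles of $\T_0$ occurs in some
supertile. Examples include the Penrose tilings (cut into triangles), the chair
tilings and the Conway--Radin pinwheel tilings \cite{R94}.

The material in a tile moves with the tile. Fix a continuous representation
$\pi:O(d)\to O(m)$. It is trivial for conductivity ($m=1$) and is the identity
for elasticity ($m=d$). An isometry $g$ with linear part $O$ acts by
$g\xi=\pi(O)\xi O^{-1}$ on $\R^{m\times d}$, and by $g\cdot X=gXg^{-1}$ on $\M$.
Given measurable $a_i:D_i\to\M$ satisfying \eqref{ell}, we set
\begin{equation}\label{coef}
A(gy)=g\cdot a_i(y)\qquad\text{for }y\in D_i,\ (i,g)\in\T_0 .
\end{equation}
If only finitely many orientations occur, they may be counted as different
types, so that the material may depend on the orientation in any way.

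Let $V=\M^N$. For $v\in V$, let $B_v$ be the field that equals $g\cdot v_i$ on
each tile $(i,g)\in\T_0$. Define the \emph{substitution operator} $M:V\to V$ by
\begin{equation}\label{M}
(Mv)_i=\sum_{(j,h)\in\mathcal S_i}\frac{|D_j|}{\theta^d|D_i|}\;h\cdot v_j .
\end{equation}
Its eigenvalues lie in the closed unit disc. Write $V=V_1\oplus V_0$ for the
spectral subspaces corresponding to $|\lambda|=1$ and $|\lambda|<1$. Let
$\rho=\theta^{-\gamma}$, $0<\gamma\le\infty$, be the spectral radius of $M$ on
$V_0$, and let $\nu+1$ be the size of the largest Jordan block with
$|\lambda|=\rho$. Put
\[
\eta(\e)=\begin{cases}
\e^\gamma|\log\e|^\nu&\text{if }\gamma<1,\\
\e|\log\e|^{\nu+2}&\text{if }\gamma=1,\\
\e|\log\e|&\text{if }\gamma>1.
\end{cases}
\]

Let $\Omega$ be a bounded $C^{1,1}$ domain and $0<\e\le1/2$. The homogenized
operator $\LL_0=-\dv(\hA\nabla)$ has constant coefficients (see Section 3). For
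$u_0\in H^2(\Omega;\R^m)$, let $u_\e$ solve
\begin{equation}\label{DP}
\LL_\e u_\e=\LL_0u_0\quad\text{in }\Omega,\qquad u_\e=u_0\quad\text{on }\partial\Omega .
\end{equation}
We begin with the upper bound.

\begin{theorem}\label{T1}
Let $A$ be given by \eqref{coef}. Then
\[
\|u_\e-u_0\|_{L^2(\Omega)}\le C\eta(\e)\|u_0\|_{H^2(\Omega)},
\]
where $C$ depends only on $\mu$, $\pi$, $\Omega$ and the tiling.
\end{theorem}

For $\gamma<1$ the error has an explicit leading term. Let $W\subset V_0$ be the
spectral subspace of $M$ for the eigenvalues with
$\theta^{-\min\{2\gamma,1\}}<|\lambda|<1$.

\begin{theorem}\label{T2}
Suppose that $\gamma<1$. There is a vector $q=q(a)\in W$, independent of $\e$,
$\Omega$ and $u_0$, with the following property. If $w_\e\in H^1_0(\Omega;\R^m)$
solves $\LL_0w_\e=\dv(B_q(x/\e)\nabla u_0)$, then for every
$\alpha<\min\{2\gamma,1\}$,
\[
\|u_\e-u_0-w_\e\|_{L^2(\Omega)}\le C\e^\alpha\|u_0\|_{H^2(\Omega)},
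\]
where $C$ depends only on $\alpha$, $\mu$, $\pi$, $\Omega$ and the tiling.
\end{theorem}

Thus, at any contrast, the error is to leading order a first-order perturbation
of $\LL_0$ by a field that is constant on each tile. This leads to lower bounds
for
\[
E(\e)=\|\LL_\e^{-1}-\LL_0^{-1}\|_{L^2(\Omega)\to L^2(\Omega)},
\]
where the inverses are taken with zero Dirichlet data. We call $a\in V$
\emph{elliptic} if the constant tensors $a_i$ satisfy \eqref{ell} for some $\mu$.

\begin{theorem}\label{T3}
Suppose that $\gamma<1$, and that either $d=2$ or all the isometries in the
substitution are translations. Then for almost every elliptic $a\in V$ there are
$c,C>0$ such that
\[
c\,\e^\gamma|\log\e|^\nu\le E(\e)\le C\e^\gamma|\log\e|^\nu
\qquad\text{for all small }\e .
\]
\end{theorem}

The exponent depends on the equation as well as on the tiling, as the pinwheel
shows.

\begin{theorem}\label{T4}
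Let $\T_0$ be a pinwheel tiling.
\begin{enumerate}
\item[(i)] For scalar equations, $E(\e)\le C\e|\log\e|$.
\item[(ii)] Consider linear elasticity, with one positive definite elasticity
tensor $H$ placed in every tile according to \eqref{coef}. Then
\[
E(\e)\le C\e^{\gamma},\qquad \gamma=2\log_5\frac{125}{14+9\sqrt{41}}=0.6919\ldots
\]
For almost every $H$ one also has $E(\e)\ge c\,\e^\gamma$ for all small $\e$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d\ge3$ with rotations, the lower bound is proved under a condition on $M$
alone; see Theorem \ref{generic}. For $\gamma\ge1$ we do not claim that the
logarithms in $\eta$ are necessary. The exponent $1$ cannot be improved even for
periodic media.
\end{remark}

In periodic homogenization the rate $O(\e)$ is well known \cite{Su,Sh18}.
Kozlov \cite{Ko} obtained it for smooth quasiperiodic coefficients with
Diophantine frequencies. Rates for almost periodic coefficients, expressed
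through moduli of almost periodicity, are due to Shen \cite{Sh15}, to Armstrong,
Gloria and Kuusi \cite{AGK}, and, in the Weyl class, to Shen and Zhuge
\cite{SZ}. Optimal corrector bounds for H\"older quasiperiodic coefficients were
found recently in \cite{NWXZ}. These theories do not cover \eqref{coef} in
general. A self-similar tiling can be weakly mixing \cite{So}, and then $A$ need
not be almost periodic even in the sense of Besicovitch. The stochastic theory
\cite{AKM} rests on mixing assumptions that are not available here. For Penrose
tilings, qualitative homogenization was proved in \cite{BRS} (see also
\cite{WGC}), and invariance principles for the random walk in \cite{Te,BT}. To
our knowledge, no rate was known for general substitution tilings or for the
pinwheel.

The corresponding linear question, on the deviation of ergodic averages, is well
understood. The deviations are governed by the subleading eigenvalues of the
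substitution \cite{ACG,Sa,BS,ST}, and Bufetov and Solomyak \cite{BS} describe
them by finitely additive measures. Substitution matrices twisted by rotations,
like \eqref{M}, were used in \cite{R95,MPS} to study the distribution of
orientations. The difficulty in our problem is that the flux depends on $A$
nonlinearly and nonlocally, so that it is not determined by the type of a tile.

The proof is organized around the field $P=(A-\hA)(I+\nabla\chi)$, where $\chi$
is the corrector. This is the homogenization commutator of Duerinckx, Gloria and
Otto \cite{DGO}. We show that the average of $P$ over a supertile depends only on
its type, up to an error that is \emph{quadratic} in the homogenization error. A
quadratic gain of this kind underlies \cite{AKM}. The averages $v^n\in V$ over
$n$-supertiles then satisfy $v^{n+1}\approx Mv^n$, and $q$ is read off from this
recursion. Since $\chi$ is not known to exist at the outset, we first run the
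argument on the approximate correctors $\chi_T$, which solve
\begin{equation}\label{chiT}
T^{-2}\chi_T-\dv\big(A(I+\nabla\chi_T)\big)=0\quad\text{in }\R^d .
\end{equation}
We use these and the associated approximate flux correctors in the form given in
\cite{Sh15} and, for parabolic systems, in \cite{GS}. The H\"older estimate in
Section 3 is proved by the compactness method of Avellaneda and Lin \cite{AL}.
Section 5 refines the duality method of the periodic theory \cite{Su,Sh18} by
cutting off each dyadic piece of the corrector at its own distance from the
boundary.

We shall use the following notation. For $R>0$,
\[
\N fR=\sup_x\Big(\fint_{B(x,R)}|f|^2\Big)^{1/2},\qquad
\osc_Rf=\sup_x\inf_c\Big(\fint_{B(x,R)}|f-c|^2\Big)^{1/2}.
\]
Note that $\N f{R'}\le C\N fR$ for $R'\ge R$. Correctors are linear in
$\xi\in\R^{m\times d}$, and $\nabla\chi\in\M$ is the map
$\xi\mapsto\nabla(\chi\xi)$. We write $\ell$ for the family $\ell\xi=\xi x$, so
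that $\nabla\ell=I$. A field $\sigma$ is \emph{skew} if $\sigma_{st}=-\sigma_{ts}$
in two spatial indices. Then $(\dv\sigma)_t=\partial_s\sigma_{st}$ is divergence
free. We put $\psi_R=R^{-d}\psi(\cdot/R)$, and fix $\Phi$ whose Fourier transform
is in $C_0^\infty$ and equals $1$ near $0$. Unless stated otherwise, constants
depend on $\mu$, $\pi$, $\Omega$, the tiling and the exponents that appear, but
not otherwise on $a$.

\section{The substitution operator and averages over supertiles}

We give $\M$ the Hilbert--Schmidt norm, which is invariant under isometries, and
$V$ the norm $\max_i|v_i|$. Then $\|M\|\le1$. By induction on $n$,
\begin{equation}\label{avg}
\fint_\Sigma B_v=g\cdot(M^nv)_i\qquad\text{for }\Sigma=(i,g)\in\T_n .
\end{equation}

\begin{lemma}\label{const}
The powers $M^n$, $n\in\mathbb Z$, are uniformly bounded on $V_1$. If $v\in V_1$,
then the tilewise field built from $v$ is constant on every supertile, and $B_v$
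is constant on $\R^d$.
\end{lemma}

\begin{proof}
Since $\|M\|\le1$, the unimodular eigenvalues are semisimple. This gives the
first claim and reduces the second to a complex eigenvector, $Mv=\lambda v$ with
$|\lambda|=1$. The weights in \eqref{M} have sum one. By the triangle inequality
and primitivity, all $|v_i|$ are equal. The case of equality in the triangle
inequality gives $h\cdot v_j=\lambda v_i$ for all $(j,h)\in\mathcal S_i$. Hence
the field equals $\lambda^ng\cdot v_i$ throughout the $n$-supertile $(i,g)$.
Finally, any two tiles of $\T_0$ occur together in a supertile.
\end{proof}

Let $\M_1\subset\M$ be the linear space of the constants $B_v$, $v\in V_1$. By
\eqref{avg}, if $X=B_v\in\M_1$, then
\begin{equation}\label{inv}
g^{-1}\cdot X=(M^nv)_i\qquad\text{for every }(i,g)\in\T_n .
\end{equation}
For a field $f$ on $\R^d$ and $0<\beta<1$, set
\[
m_n(f)=\sup_{\Sigma\in\T_n}\Big|\fint_\Sigma f\Big|,\qquad
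[f]_\beta=\N f1+\sup_{n\ge0}\theta^{\beta n}m_n(f).
\]

\begin{lemma}\label{test}
Suppose that $\|h\|_{L^1}\le1$ and
$\sum_{\Sigma\in\T_0}\|\nabla h\|_{L^2(\Sigma)}\le\theta^{-n}$. Then
\[
\Big|\int fh\Big|\le C\theta^{-n}\N f1+C\sum_{k=0}^n\theta^{k-n}m_k(f).
\]
In particular, for $\psi$ in a bounded subset of the Schwartz class and $R\ge1$,
\begin{equation}\label{conv}
\|f*\psi_R\|_{L^\infty}\le CR^{-\beta}[f]_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $E_kh$ be obtained by averaging $h$ over each element of $\T_k$. Write
\[
h=(h-E_0h)+\sum_{k<n}(E_kh-E_{k+1}h)+E_nh .
\]
By Poincar\'e's inequality on tiles, the first term contributes at most
$C\theta^{-n}\N f1$. The $k$th difference is constant on the elements of $\T_k$,
and its $L^1$ norm is at most $C\theta^k\|\nabla h\|_{L^1}\le C\theta^{k-n}$. The
last term contributes at most $m_n(f)$. For \eqref{conv}, take
$\theta^n\le R<\theta^{n+1}$.
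\end{proof}

\begin{lemma}\label{rec}
Let $\alpha>0$, and suppose that $M$ has no eigenvalue of modulus
$\theta^{-\alpha}$. Let $\Pi_\alpha$ be the spectral projection for
$|\lambda|>\theta^{-\alpha}$. If $|v^0|\le K$ and
$|v^{n+1}-Mv^n|\le K\theta^{-\alpha n}$, then $w=\lim M^{-n}\Pi_\alpha v^n$ exists,
\[
|w|\le CK\qquad\text{and}\qquad |v^n-M^nw|\le CK\theta^{-\alpha n}.
\]
\end{lemma}

\begin{proof}
With $r^k=v^{k+1}-Mv^k$, take
$w=\Pi_\alpha v^0+\sum_{k\ge0}M^{-k-1}\Pi_\alpha r^k$. Then
\[
v^n-M^nw=M^n(1-\Pi_\alpha)v^0+\sum_{k<n}M^{n-k-1}(1-\Pi_\alpha)r^k
-\sum_{k\ge n}M^{n-k-1}\Pi_\alpha r^k ,
\]
and all the sums are dominated by geometric series.
\end{proof}

\section{Approximate correctors and H\"older estimates}

We recall two known facts. First, let $A$ satisfy \eqref{ell} and let
$\N fT+\N FT<\infty$. Then $T^{-2}u-\dv(A\nabla u)=f+\dv F$ has a unique solution
in $\R^d$ with $\N uT+\N{\nabla u}T<\infty$, and
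\begin{equation}\label{energy}
T^{-1}\N uT+\N{\nabla u}T\le C\big(T\N fT+\N FT\big);
\end{equation}
see \cite{Sh15}. This defines $\chi_T$ in \eqref{chiT}.

Second, we use $H$-convergence \cite{MT}, whose theory is the same for systems
satisfying \eqref{ell}. Every sequence satisfying \eqref{ell} has an
$H$-convergent subsequence, and the limit $X$ satisfies
\begin{equation}\label{ell2}
X\xi\cdot\xi\ge\mu|\xi|^2,\qquad|X\xi|\le\mu^{-3}|\xi| .
\end{equation}
$H$-convergence is local and passes to adjoints. If $A_k$ $H$-converges to $X$,
$u_k\rightharpoonup u$ in $H^1_{\rm loc}$, and $\dv(A_k\nabla u_k)$ is bounded in
$L^2_{\rm loc}$, then $A_k\nabla u_k\rightharpoonup X\nabla u$.

For $X\in\M$ and $R\ge1$, let $\omega(R,X)$ be the infimum of all $\delta$ for
which there are $\phi\in H^1_{\rm loc}$, a skew field $\sigma$ and a field $r$
with
\begin{equation}\label{pair}
A(I+\nabla\phi)=X+\dv\sigma+r,\qquad
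R^{-1}\N\phi R+R^{-1}\N\sigma R+\N rR\le\delta,
\end{equation}
and for which the same holds with $(A^*,X^*)$ in place of $(A,X)$. Clearly
\begin{equation}\label{mono}
\omega(R',X)\le C\omega(R,X)\qquad\text{for }R'\ge R .
\end{equation}
Let $\mathcal K$ be the compact set of all $X\in\M_1$ that satisfy \eqref{ell2}.

\begin{theorem}\label{qual}
For each $A$ given by \eqref{coef} there is a unique $\hA\in\mathcal K$ such that
$\omega(R):=\omega(R,\hA)\to0$ as $R\to\infty$. The convergence is uniform over
all $a$ satisfying \eqref{ell}.
\end{theorem}

\begin{proof}
We first show that
$\omega_0(R)=\sup_a\inf_{X\in\mathcal K}\omega(R,X)$ tends to $0$. If not, then by
\eqref{mono} there are fields $A^k$ of the form \eqref{coef} and
$R_k=\theta^{n_k}\to\infty$ for which $\inf_{X\in\mathcal K}\omega(R_k,X)\ge c>0$.

Let $a_i^{k,n}$ be the coefficient field on an $n$-supertile of type $i$,
transported and rescaled to $D_i$. Along a subsequence, $a_i^{k,n_k-l}$
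$H$-converges on $D_i$ to a field $c_i^l$, for every $i$ and $l\ge0$. By
locality, $c^l$ is obtained from $c^{l+1}$ by one substitution and rescaling. The
means $w^l_i=\fint_{D_i}c^l_i$ are therefore bounded and satisfy $w^l=Mw^{l+1}$.
This forces $w^l\in V_1$. By Lemma \ref{const}, the mean of $c_i^0$ over every
piece of the $l$th subdivision of $D_i$ equals $w_i^0$. As $l$ is arbitrary,
$c_i^0=w_i^0$ a.e.

By \eqref{inv} with $v=M^{-n_k}w^0$, there is $X_k\in\mathcal K$ such that
$g\cdot w_i^0=X_k$ for all $(i,g)\in\T_{n_k}$. We may assume that $X_k\to X$.
Then, for any points $x_k$, the fields $A^k(x_k+R_k\,\cdot)$ $H$-converge locally
to $X$. Indeed, along a subsequence the rescaled $n_k$-supertiles converge to a
tiling, and on each limiting tile the $H$-limit is $X$.

Now let $T=R_k$, let $\chi_T$ solve \eqref{chiT} for $A^k$, and let $f$ solve
\[
T^{-2}f-\Delta f=A^k(I+\nabla\chi_T)-X .
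\]
Then the identity in \eqref{pair} holds with $\phi=\chi_T$,
$\sigma_{st}=\partial_tf_s-\partial_sf_t$ and $r=T^{-2}f-\nabla\dv f$. Since
$(T^{-2}-\Delta)\dv f=T^{-2}\chi_T$, estimate \eqref{energy} gives
$\N{\nabla\dv f}T\le CT^{-1}\N{\chi_T}T$. So \eqref{pair} holds with
\[
\delta=C\big(T^{-1}\N{\chi_T}T+T^{-1}\N{\nabla f}T+T^{-2}\N fT\big).
\]
By \eqref{energy}, the functions $T^{-1}\chi_T(x_k+T\,\cdot)$ and
$T^{-2}f(x_k+T\,\cdot)$ are bounded in $H^1$ and $H^2$ respectively, uniformly on
unit balls. A weak limit $u$ of the first sequence solves $u-\dv(X\nabla u)=0$,
so $u=0$, and the fluxes converge weakly to $X$. A weak limit of the second then
solves $u-\Delta u=0$, and also vanishes. Since the $x_k$ are arbitrary,
Rellich's theorem gives $\delta\to0$. The same argument applies to the adjoints.
Thus $\omega(R_k,X)\to0$, a contradiction.

Next, subtract the identities \eqref{pair} for two tensors $X$ and $X'$.
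Caccioppoli's inequality gives $\N{\nabla(\phi-\phi')}R\le C(\delta+\delta')$.
Averaging the difference against a bump function of scale $R$, we obtain
\[
|X-X'|\le C\big(\omega(R,X)+\omega(R,X')\big).
\]
Together with \eqref{mono}, this shows that minimizers $X_R\in\mathcal K$ of
$\omega(R,\cdot)$ converge to some $\hA$, with $|X_R-\hA|\le C\omega_0(R)$. Hence
$\omega(R,\hA)\le C\omega_0(R)$. Uniqueness follows from the same inequality.
\end{proof}

The field $A^*$ is also of the form \eqref{coef}. By the symmetry of the
definition of $\omega$, its homogenized tensor is $\hA^*$.

\begin{lemma}\label{comm}
Let $-\dv(A\nabla u)=f$ in a ball $B$ of radius $R\ge1$. Let $\zeta\in C_0^1(B)$
satisfy $|\zeta|+R|\nabla\zeta|\le1$. Then
\[
\Big|\fint_B\zeta\,(A-\hA)\nabla u\Big|\le
C\omega(R)\Big\{\Big(\fint_B|\nabla u|^2\Big)^{1/2}+R\Big(\fint_B|f|^2\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
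Take $\phi,\sigma,r$ as in \eqref{pair} for the adjoint, and apply them to a fixed
$\xi$. Then
\[
\xi\cdot(A-\hA)\nabla u=(\dv\sigma+r)\cdot\nabla u-\nabla\phi\cdot A\nabla u .
\]
By skew-symmetry and by the equation,
\begin{gather*}
\int\zeta\,\dv\sigma\cdot\nabla u=-\int\partial_s\zeta\,\sigma_{st}\cdot\partial_tu,\\
\int\zeta\,\nabla\phi\cdot A\nabla u=\int\zeta\,\phi\cdot f-\int(\phi\otimes\nabla\zeta)\cdot A\nabla u .
\end{gather*}
It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{holder}
Let $0<\kappa<1$ and $-\dv(A\nabla u)=f$ in $\R^d$. Then for $R\ge1$,
\[
\N{\nabla u}1\le CR^{\kappa-1}\big(\osc_Ru+R^2\N f1\big).
\]
\end{lemma}

\begin{proof}
Let $\Psi(R)=\osc_Ru+R^2\N f1$. Suppose that $-\dv(X\nabla v)=f_0$ in $B(0,1/2)$,
where $X\in\mathcal K$, and that $\|v\|_{L^2}$ and $\|f_0\|_{L^\infty}$ are bounded
by a dimensional constant. Then $|\nabla v|\le C_0$ in $B(0,1/4)$. Fix $\tau<1/4$
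with $C_0\tau<\frac12\tau^{1-\kappa}$. We claim that there is $R_0$ such that
\[
\osc_{\tau R}u\le\tfrac12\tau^{1-\kappa}\Psi(R)\qquad\text{for }R\ge R_0 .
\]
Otherwise, take counterexamples with $R_k\to\infty$, the coefficients being
allowed to vary. Rescale the balls of radius $R_k$ to $B(0,1)$, subtract
constants and divide by $\Psi(R_k)$. By Caccioppoli's inequality, a subsequence
converges weakly in $H^1(B(0,1/2))$ and strongly in $L^2(B(0,1/2))$. The rescaled
right-hand sides have bounded mean squares on all balls of radius at least
$1/R_k$, so their weak limit is bounded. By Lemma \ref{comm} and Theorem
\ref{qual}, the limit is a function $v$ as above. This contradicts the choice of
$\tau$.

The claim gives $\Psi(\tau R)\le\tau^{1-\kappa}\Psi(R)$ for $R\ge R_0$. We iterate
down to a scale of order one and apply Caccioppoli's inequality.
\end{proof}

\section{Correctors and the homogenization commutator}

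The following lemma compares two supertiles of the same type. It will be used
once for $\chi_T$ and once for the exact corrector.

\begin{lemma}\label{compare}
Let $1\le T\le\infty$ and $0<\beta<1$. Let $\chi$ solve \eqref{chiT}, with
$1+\N{\nabla\chi}1\le K_1$ and
\begin{equation}\label{K}
\osc_R\chi\le KR^{1-\beta}\quad(R\ge1),\qquad \N\chi1\le KT^{1-\beta},
\end{equation}
the last condition being omitted if $T=\infty$. Let $P=(A-\hA)(I+\nabla\chi)$. For
each $n$ and $i$, choose $\Sigma=(i,g)\in\T_n$ and set
$v_i^n=g^{-1}\cdot\fint_\Sigma P$. Then for every $R_1\ge1$,
\begin{equation}\label{recP}
\Big|\fint_\Sigma P-g\cdot v^n_i\Big|\le e_n\quad\text{for all }\Sigma=(i,g)\in\T_n,
\qquad |v^{n+1}-Mv^n|\le e_n,
\end{equation}
where
\[
e_n=C\theta^{-n}\Big\{K_1R_1+K\sum_{R_1\le2^k\le C\theta^n}2^{k(1-\beta)}\omega(2^k)\Big\}.
\]
\end{lemma}

\begin{proof}
Every type occurs in $\T_n$ by primitivity. The second inequality in \eqref{recP}
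follows from the first, by subdividing an $(n+1)$-supertile. In proving the first
we may assume that $R_1\le\theta^n$.

For an isometry $g$ with linear part $O$, define the pull-backs
$X^g(y)=g^{-1}\cdot X(gy)$ of a tensor field and
$\chi^g(y)\xi=\pi(O)^{-1}\chi(gy)(g\xi)$. Then $\nabla\chi^g=(\nabla\chi)^g$, and
$\chi^g$ solves \eqref{chiT} with $A^g$. Let $(i,g),(i,h)\in\T_n$ and
$D=\theta^nD_i$. We have $A^g=A^h$ on $D$, and $\hA^g=\hA^h$ by \eqref{inv}. Hence
$w=\chi^g-\chi^h$ satisfies
\[
T^{-2}w-\dv(A^g\nabla w)=0,\qquad P^g-P^h=(A^g-\hA^g)\nabla w\qquad\text{in }D .
\]
If $B$ is a ball of radius $R\ge1$ with $4B\subset D$, then
\begin{equation}\label{wbound}
\Big(\fint_B|\nabla w|^2\Big)^{1/2}+RT^{-2}\Big(\fint_B|w|^2\Big)^{1/2}\le CKR^{-\beta}.
\end{equation}
For $R\le T$, this follows from \eqref{K} and Caccioppoli's inequality, with
$T^{-2}w$ regarded as a right-hand side. For $R>T$, we apply the inequality
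\[
\fint_B\big(T^{-2}|w|^2+|\nabla w|^2\big)\le CR^{-2}\fint_{2B}|w|^2
\]
on $B$ and on $2B$. This bounds the left side of \eqref{wbound} by
$CR^{-1}KT^{1-\beta}\le CKR^{-\beta}$.

Take a Whitney partition of unity of $D$. Collect the functions of scale less
than $R_1$ into one function, supported within distance $CR_1$ of $\partial D$. It
contributes at most $CK_1R_1\theta^{n(d-1)}$ to $\int_D(P^g-P^h)$. Each remaining
function lives on a ball $B$ of radius $2^k\in[R_1,C\theta^n]$ with $4B\subset D$.
By Lemma \ref{comm}, transported by $g$, and by \eqref{wbound}, it contributes at
most $CK2^{-k\beta}\omega(2^k)|B|$. The balls of radius $2^k$ have total volume at
most $C2^k\theta^{n(d-1)}$. We sum over $k$ and divide by $|D|$.
\end{proof}

\begin{theorem}\label{corr}
There is a solution $\chi$ of $\dv(A(I+\nabla\chi))=0$ in $\R^d$ such that, with
$P=(A-\hA)(I+\nabla\chi)$ and for every $0<\beta<\min\{\gamma,1\}$,
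\begin{equation}\label{corrb}
\N{\nabla\chi}1+\sup_{R\ge1}R^{\beta-1}\osc_R\chi+[P]_\beta\le C .
\end{equation}
It is unique up to a constant, and $\nabla\chi_{2^J}\rightharpoonup\nabla\chi$ in
$L^2_{\rm loc}$ as $J\to\infty$.
\end{theorem}

\begin{proof}
Let $T=2^J$ and $K_1=1+\N{\nabla\chi_T}1$. Let $K$ be the least constant in
\eqref{K} for $\chi_T$. It is finite by \eqref{energy}. We show that $K$ and $K_1$
are bounded independently of $T$.

\emph{Step 1.} Apply Lemma \ref{holder} to $\ell+\chi_T$, with $f=-T^{-2}\chi_T$
and $\kappa=\beta/2$. For $1\le R\le T$ this gives
$K_1\le CR^{\beta/2}+CKR^{-\beta/2}$. For $R>T$, \eqref{energy} gives
$K_1\le CR^{d/2}$. Consequently, for every $\delta>0$,
\begin{equation}\label{K1}
K_1\le\delta K+C_\delta .
\end{equation}

\emph{Step 2.} By Theorem \ref{qual}, choose $R_1$ so that $\omega(R)\le\delta$ for
$R\ge R_1$. Use \eqref{K1} with $\delta/R_1$ in place of $\delta$. Then Lemma
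\ref{compare} applies to $P_T=(A-\hA)(I+\nabla\chi_T)$ with
$e_n\le(C\delta K+C_\delta)\theta^{-\beta n}$, where $C$ is independent of
$\delta$. Since $\beta<\gamma$, the projection $\Pi_\beta$ in Lemma \ref{rec} has
range $V_1$. By that lemma, Lemma \ref{const} and \eqref{avg}, there is a constant
tensor $X_T$ with
\begin{equation}\label{K2}
K_2:=|X_T|+[P_T-X_T]_\beta\le C\delta K+C_\delta .
\end{equation}

\emph{Step 3.} Equation \eqref{chiT} can be written as
\[
T^{-2}\chi_T-\dv(\hA\nabla\chi_T)=\dv(P_T-X_T).
\]
We decompose
\[
\chi_T=(\chi_T-\chi_T*\Phi)+\sum_{k=1}^J\chi_T*(\Phi_{2^{k-1}}-\Phi_{2^k})+\chi_T*\Phi_T .
\]
The first term has $\N\cdot1$ norm at most $CK_1$. Taking Fourier transforms in
the equation, we see that each other term equals $S\,(P_T-X_T)*\psi_S$, with
$S=2^k$ or $S=T$, where the Fourier transform of $\psi$ stays in a bounded subset
of $C_0^\infty$. By \eqref{conv}, such a term is bounded by $CK_2S^{1-\beta}$, and
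its gradient by $CK_2S^{-\beta}$. Hence $\N{\chi_T}1\le C(K_1+K_2)T^{1-\beta}$ and
\[
\osc_R\chi_T\le CK_1+CK_2\sum_{k=0}^J\min\{2^{k(1-\beta)},R2^{-k\beta}\}
\le C(K_1+K_2)R^{1-\beta}.
\]
Thus $K\le C(K_1+K_2)\le C\delta K+C_\delta$. Choosing $\delta$ small, we conclude
that $K+K_1+K_2\le C$.

\emph{Step 4.} After subtracting constants, a subsequence of $\chi_T$ converges
weakly in $H^1_{\rm loc}$ to a solution $\chi$ of the corrector equation. It
satisfies \eqref{corrb} with $P-X$ in place of $P$, for some constant $X$. By
\eqref{conv}, the averages of $P$ against bump functions of scale $R$ tend to $X$.
By Lemma \ref{comm} applied to $\ell+\chi$, they tend to $0$. So $X=0$. Lemma
\ref{holder} with $\kappa<\beta$ and $R\to\infty$ gives uniqueness, and therefore
convergence of the whole sequence.
\end{proof}

Let $b=A(I+\nabla\chi)-\hA=P+\hA\nabla\chi$. This field is divergence free.

\begin{lemma}\label{dyadic}
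There are $\chi_k$ and skew fields $\sigma_k$, $k\ge0$, smooth for $k\ge1$, with
$\nabla\chi=\sum_k\nabla\chi_k$, $b=\sum_k\dv\sigma_k$ and
\begin{equation}\label{dy}
2^{-k}\big(\N{\chi_k}1+\N{\sigma_k}1\big)+\N{\nabla\chi_k}1+\N{\dv\sigma_k}1\le C2^{-k\beta}
\end{equation}
for every $0<\beta<\min\{\gamma,1\}$. Moreover, $\omega(R)\le CR^{-\beta}$.
\end{lemma}

\begin{proof}
Let $\Delta_0f=f-f*\Phi$ and $\Delta_kf=f*(\Phi_{2^{k-1}}-\Phi_{2^k})$ for $k\ge1$.
Set
\[
\chi_k=\Delta_k\chi,\qquad
(\sigma_k)_{st}=\Delta^{-1}\Delta_k(\partial_sb_t-\partial_tb_s).
\]
Since $\dv b=0$, we have $\dv\sigma_k=\Delta_kb$. For a Schwartz function $\psi$
with mean zero, $\|\chi*\psi_R\|_{L^\infty}\le C\osc_R\chi$. Together with
\eqref{conv} and \eqref{corrb}, this shows that, for every Schwartz function
$\psi$,
\[
\|\nabla\chi*\psi_R\|_{L^\infty}+\|b*\psi_R\|_{L^\infty}\le CR^{-\beta}.
\]
This proves \eqref{dy} for $k\ge1$, as well as the convergence of the two series.
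For $k=0$, use \eqref{corrb} and Minkowski's inequality, noting that
$\nabla\Delta^{-1}\Delta_0$ has an integrable kernel.

Finally, \eqref{pair} holds with $X=\hA$, $\delta=CR^{-\beta}$ and
\[
\phi=\sum_{2^k\le R}\chi_k,\qquad\sigma=\sum_{2^k\le R}\sigma_k,\qquad
r=\sum_{2^k>R}(\dv\sigma_k-A\nabla\chi_k).
\]
The same holds for $A^*$.
\end{proof}

We now apply Lemma \ref{compare} a second time, with $T=\infty$, $R_1=1$ and
$\omega(R)\le CR^{-\beta}$. For $\beta<\min\{\gamma,1\}$, $\beta\ne1/2$, the exact
commutator $P$ satisfies \eqref{recP} with
\begin{equation}\label{quad}
e_n\le C\theta^{-\alpha n},\qquad\alpha=\min\{2\beta,1\}.
\end{equation}
From now on, $v^n$ denotes the averages of this $P$. By \eqref{corrb}, $v^n\to0$.
Let $\Pi$ be the spectral projection onto $W$.

\begin{theorem}\label{lin}
Suppose that $\gamma<1$. Then
\begin{equation}\label{q}
q=\lim_{n\to\infty}M^{-n}\Pi v^n
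\end{equation}
exists, $|q|\le C$, and $[P-B_q]_\alpha\le C$ for every
$0<\alpha<\min\{2\gamma,1\}$.
\end{theorem}

\begin{proof}
We may take $\alpha$ so close to $\min\{2\gamma,1\}$ that Lemma \ref{rec} applies
and $\Pi_\alpha$ has range $V_1\oplus W$. Use \eqref{quad} with $\beta=\alpha/2$.
The $V_1$ component of the vector $w$ in Lemma \ref{rec} vanishes because
$v^n\to0$. Thus $w=q$ and $|v^n-M^nq|\le C\theta^{-\alpha n}$. The conclusion
follows from \eqref{recP} and \eqref{avg}.
\end{proof}

\section{Convergence rates and proof of Theorems \ref{T1} and \ref{T2}}

Fix $u_0\in H^2(\Omega)$ and $\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$, each with
$H^2$ norm at most $1$. We work on $\OO=\e^{-1}\Omega$. Extend $\nabla u_0$ and
$\nabla\varphi$ to fields in $H^1(\R^d)$, and set
\[
p=\e^{d/2}(\nabla u_0)(\e\,\cdot),\qquad p'=\e^{d/2}(\nabla\varphi)(\e\,\cdot),\qquad
U=\e^{d/2}(\nabla u_\e)(\e\,\cdot).
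\]
Let $\Gamma_R$ be the $R$-neighborhood of $\partial\OO$. Then
\[
\|U\|_{L^2(\OO)}+\|p\|_{L^2}\le C,\qquad\|\nabla p\|_{L^2}\le C\e,\qquad
\|p\|^2_{L^2(\Gamma_R)}\le C\e R,
\]
the last bound being a consequence of the trace inequality. Let $\psi$ be the
mollification of $p$ at scale one. Then $\|\psi-p\|_{L^2}\le C\e$ and
\begin{equation}\label{sup}
\sup_{B(y,1)}|\psi|\le C\|p\|_{L^2(B(y,2))},\qquad
\sup_{B(y,1)}|\nabla\psi|\le C\|\nabla p\|_{L^2(B(y,2))}.
\end{equation}
Covering by unit balls, we obtain, for any $f$ and $R\ge1$,
\begin{equation}\label{mult}
\|f\psi\|_{L^2}+\e^{-1}\|f\nabla\psi\|_{L^2}+(\e R)^{-1/2}\|f\psi\|_{L^2(\Gamma_R)}
\le C\N f1 .
\end{equation}
The same statements hold for $p'$ and its mollification $\psi'$. Choose
$\zeta_k\in C_0^\infty(\OO)$ with $0\le\zeta_k\le1$, $\zeta_k=1$ on
$\OO\setminus\Gamma_{2^k}$ and $|\nabla\zeta_k|\le C2^{-k}$. We take $\zeta_k=0$
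when $2^k>\operatorname{diam}\OO$.

\begin{lemma}\label{dual}
Let $\beta<\min\{\gamma,1\}$, $\beta\ne1/2$, and $\alpha=\min\{2\beta,1\}$. Then
\[
\Big|\int_\Omega(u_\e-u_0)\cdot\LL_0^*\varphi+\int_\OO P\psi\cdot\psi'\Big|\le C\e^\alpha .
\]
\end{lemma}

\begin{proof}
Put $\tau=\e^{\alpha/2}$, so that $\e\le\tau^2$. In this proof $\|\cdot\|$ is the
norm of $L^2(\OO)$. Define
\[
z_k=\zeta_k\chi_k\psi,\qquad S_k=\zeta_k\sigma_k\psi,\qquad
z=\sum_kz_k,\qquad Y=\sum_k\dv S_k .
\]
The sums are finite, $z\in H_0^1(\OO)$, and each $\dv S_k$ is divergence free with
compact support in $\OO$. By \eqref{dy} and \eqref{mult},
\begin{equation}\label{zk}
2^{-k}\big(\|z_k\|+\|S_k\|\big)+\|\nabla z_k\|+\|\dv S_k\|\le C2^{-k\beta}.
\end{equation}
In the same way,
\begin{equation}\label{zY}
\begin{aligned}
&\|\nabla z-(\nabla\chi)\psi\|+\|Y-b\psi\|\\
&\qquad\le C\sum_{k\ge0}2^{-k\beta}\min\{1,\e2^k\}^{1/2}
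+C\e\sum_{2^k\le C/\e}2^{k(1-\beta)}\le C\tau .
\end{aligned}
\end{equation}
Primes will denote the corresponding objects built from $A^*$ and $\psi'$.

By \eqref{DP}, $U-p$ is the gradient of a function in $H^1_0(\OO)$, and
$AU-\hA p$ is divergence free in $\OO$. Since $A(I+\nabla\chi)=\hA+b$, estimate
\eqref{zY} gives $\|A(p+\nabla z)-\hA p-Y\|\le C\tau$. The energy estimate then
gives $\|U-p-\nabla z\|\le C\tau$. Hence
\[
Z=U-(I+\nabla\chi)\psi\qquad\text{satisfies}\qquad\|Z\|\le C\tau .
\]
Using \eqref{DP} again, we have
\begin{align*}
-\int_\Omega(u_\e-u_0)\cdot\LL_0^*\varphi&=\int_\OO(A-\hA)U\cdot p'\\
&=\int_\OO P\psi\cdot\psi'+\int_\OO Z\cdot(A^*-\hA^*)\psi'+O(\e).
\end{align*}
Now $(A^*-\hA^*)\psi'=b'\psi'-A^*(\nabla\chi')\psi'$. By \eqref{zY} for the
adjoint, the last integral equals
\[
\int_\OO Y'\cdot Z-\int_\OO\nabla z'\cdot AZ+O(\tau^2).
\]
Here $Y'$ is orthogonal to $U-p$, and $\nabla z'$ is orthogonal to $AU-\hA p$.
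Since $AZ=AU-\hA\psi-b\psi$, the expression is
\begin{equation}\label{two}
-\int_\OO Y'\cdot(\nabla\chi)\psi+\int_\OO\nabla z'\cdot b\psi+O(\tau^2).
\end{equation}

We expand the two integrals in \eqref{two} into the terms
\[
I_{kl}=\int\dv S_k'\cdot(\nabla\chi_l)\psi,\qquad
J_{kl}=\int\nabla z_k'\cdot(\dv\sigma_l)\psi .
\]
Let $l\le k$. The field $\dv S_k'$ is orthogonal to $\nabla(\chi_l\psi)$, and
$\nabla z_k'$ is orthogonal to $\dv(\sigma_l\psi)$. So the derivative can be moved
from $\chi_l$ or $\sigma_l$ to $\psi$. By \eqref{dy}, \eqref{mult} and \eqref{zk},
\[
|I_{kl}|+|J_{kl}|\le C\e\,2^{-k\beta}2^{l(1-\beta)} .
\]
Let $l>k$. We integrate by parts to remove the derivative from $S_k'$ or $z_k'$.
Since $S_k'$ is skew and $\dv\sigma_l$ is divergence free, the derivative falls
only on $\psi$. Therefore
\[
|I_{kl}|+|J_{kl}|\le C\e\,2^{k(1-\beta)}2^{-l\beta}.
\]
The sum over all $k$ and $l$ is at most
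$C\e\sum_{2^k\le C/\e}2^{k(1-2\beta)}\le C\e^\alpha$.
\end{proof}

\begin{lemma}\label{bil}
Let $\theta^n\le\e^{-1}<\theta^{n+1}$. For any tensor field $f$,
\[
\Big|\int_\OO f\psi\cdot\psi'\Big|\le C\e\N f1+C\sum_{k=0}^n\theta^{k-n}m_k(f).
\]
\end{lemma}

\begin{proof}
By \eqref{mult}, inserting the factor $\zeta_0$ changes the integral by at most
$C\e\N f1$. Let $h=\zeta_0\,\psi'\otimes\psi$. Then $\|h\|_{L^1}\le C$. By
\eqref{sup} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{\Sigma\in\T_0}\|\nabla h\|_{L^2(\Sigma)}
&\le C\|\nabla p\|_{L^2}\|p'\|_{L^2}+C\|p\|_{L^2}\|\nabla p'\|_{L^2}\\
&\qquad+C\|p\|_{L^2(\Gamma_C)}\|p'\|_{L^2(\Gamma_C)}\le C\e .
\end{align*}
Now apply Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\beta$ in \eqref{quad} so that $\alpha>\gamma$ if $\gamma<1$, and
$\alpha=1$ otherwise. We sum the recursion \eqref{recP} forward on $V_0$. On $V_1$
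we sum it backward, using $v^k\to0$. This gives
\[
m_k(P)\le|v^k|+e_k\le C\theta^{-\alpha k}
+C\sum_{j=0}^k\theta^{-\alpha(k-j)}\|M^j|_{V_0}\| .
\]
Thus $m_k(P)$ is bounded by $C\theta^{-\gamma k}(1+k)^\nu$,
$C\theta^{-k}(1+k)^{\nu+1}$ or $C\theta^{-k}$, according as $\gamma<1$, $\gamma=1$
or $\gamma>1$. Lemmas \ref{dual} and \ref{bil} give
\[
\Big|\int_\Omega(u_\e-u_0)\cdot\LL_0^*\varphi\Big|\le C\eta(\e).
\]
Since $\Omega$ is $C^{1,1}$, every $G\in L^2(\Omega)$ equals $\LL_0^*\varphi$ for
some $\varphi\in H^2\cap H^1_0$ with $\|\varphi\|_{H^2}\le C\|G\|_{L^2}$. The
theorem follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Use Lemma \ref{dual} with $\beta=\alpha/2$, and Lemma \ref{bil} with $f=P-B_q$. By
Theorem \ref{lin}, we may replace $P$ by $B_q$ with an error $O(\e^\alpha)$. As
$B_q$ is bounded, we may then replace $\psi,\psi'$ by $p,p'$ with an error
$O(\e)$. Hence
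\begin{equation}\label{weak}
\Big|\int_\Omega(u_\e-u_0)\cdot\LL_0^*\varphi
+\int_\Omega B_q(x/\e)\nabla u_0\cdot\nabla\varphi\Big|\le C\e^\alpha .
\end{equation}
The second integral equals $-\int_\Omega w_\e\cdot\LL_0^*\varphi$, and we conclude
by duality.
\end{proof}

\section{Lower bounds and proof of Theorem \ref{T3}}

Throughout this section $\gamma<1$. Write a tensor as $(X_{st})$, with spatial
indices $s,t$ and $m\times m$ blocks $X_{st}$. For $v\in V$, let $v^\sharp=v$ if
$d=2$. If $d\ge3$, let $v^\sharp$ be the symmetrization of $v$ in $s$ and $t$. This
operation commutes with $M$.

\begin{lemma}\label{lower}
Let $\alpha<\min\{2\gamma,1\}$. For small $\e$ there is $n$, with $\e\theta^n$
bounded above and below by positive constants, such that
\[
E(\e)\ge c|M^nq^\sharp|-C\e^\alpha .
\]
\end{lemma}

\begin{proof}
For $v\in W$, let $f_i^k(v)$ be the tilewise field built from $M^{-k}v$ on a
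$k$-supertile of type $i$, rescaled to $D_i$. By \eqref{avg}, $f_i^k(v)$ is
obtained by averaging $f_i^{k+1}(v)$ over the pieces of the $k$th subdivision of
$D_i$. So Poincar\'e's inequality gives, for $h\in BV(D_i)$,
\begin{equation}\label{mart}
\Big|\int_{D_i}\big(f_i^{k+1}(v)-f_i^k(v)\big)h\Big|
\le C|M^{-k-1}v|\min\big\{\|h\|_{L^1},\theta^{-k}|Dh|(D_i)\big\}.
\end{equation}
The eigenvalues of $M$ on $W$ have modulus greater than $\theta^{-1}$, so these
bounds are summable. Thus
\[
\langle\Lambda_i(v),h\rangle=\lim_{k\to\infty}\int_{D_i}f_i^k(v)h
\]
exists; this is a tensor version of the finitely additive measures of \cite{BS}.
By \eqref{mart}, it is continuous under $L^1$ convergence with bounded variation.
The indicator of any piece is such a limit of functions in $C_0^\infty(D_i)$. Hence
the distribution $\Lambda_i(v)$ determines all the $f_i^k(v)$.

Suppose that $\langle\Lambda_i(v),\nabla\varphi\otimes\nabla u\rangle=0$ for all $i$
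and all $u,\varphi\in C_0^\infty(D_i;\R^m)$. We claim that $v^\sharp=0$. With
$\Lambda=\Lambda_i(v)$, we have $\partial_s(\Lambda_{st}\partial_tu)=0$ in $D_i$ for
every smooth $u$. Linear $u$ give $\partial_s\Lambda_{st}=0$. Quadratic $u$ then
give $\Lambda_{st}+\Lambda_{ts}=0$. This proves the claim for $d\ge3$. If $d=2$,
the two identities show that $\Lambda$ is constant. Then $f^k_i(v)=v_i$ for all $i$
and $k$, so $M^{-k}v$ is bounded. Since $W\subset V_0$, it follows that $v=0$.

As $W$ is finite dimensional, there is a finite list of triples $(i,u,\varphi)$
such that
\begin{equation}\label{list}
|v^\sharp|\le C\max|\langle\Lambda_i(v),\nabla\varphi\otimes\nabla u\rangle|
\qquad\text{for all }v\in W .
\end{equation}
By primitivity, there is $c_0>0$ such that, if $c_0/\theta<\e\theta^n\le c_0$, then
$\Omega$ contains $\e\Sigma$ for some $\Sigma\in\T_n$ of each type. Transport a
triple from the list to the corresponding $\e\Sigma$, using $\pi$ on the values.
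This gives $u_0,\varphi_0\in C_0^\infty(\Omega)$, bounded in $H^2$. By \eqref{mart},
summed over $k\ge n$,
\begin{align*}
(\e\theta^n)^{2-d}\int_\Omega B_q(x/\e)\nabla u_0\cdot\nabla\varphi_0
&=\int_{D_i}f_i^n(M^nq)\nabla u\cdot\nabla\varphi\\
&=\langle\Lambda_i(M^nq),\nabla\varphi\otimes\nabla u\rangle+O(\theta^{-n}).
\end{align*}
By \eqref{weak}, the left side is at most $CE(\e)+C\e^\alpha$ in absolute value.
Now use \eqref{list} with $v=M^nq$.
\end{proof}

It remains to show that $q$ is rarely degenerate.

\begin{lemma}\label{analytic}
The map $a\mapsto q(a)$ is real analytic on the open convex set of elliptic
$a\in V$. Its derivative at any elliptic $a^0\in V_1$ is $\Pi$.
\end{lemma}

\begin{proof}
Let $a$ range over a small complex neighborhood of a real elliptic point. We
regard the system as a real one with $2m$ components and representation
$\pi\oplus\pi$. This replaces $M$ by four copies of itself, so $\gamma$ is
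unchanged. Condition \eqref{ell} holds with a fixed $\mu$, and all the estimates
of Sections 3 and 4 are uniform in the neighborhood.

By \eqref{energy} and a Neumann series, $\chi_T$ is complex linear in $\xi$ and
holomorphic in $a$. Locally bounded pointwise limits of holomorphic functions are
holomorphic, and their derivatives converge. We apply this in turn to
$\nabla\chi$, tested against fixed functions, to
$\hA=\lim_{R\to\infty}(A(I+\nabla\chi))*\Phi_R(0)$, and to the limit \eqref{q}. It
follows that $v^n$ and $q$ are holomorphic.

At $a^0\in V_1$ the field $A$ is constant, so $\hA=A$ and $\nabla\chi=0$. For
$a=a^0+tw$ we therefore have $A-\hA=t(B_w-X)+O(t^2)$ with some $X\in\M_1$, and
$\nabla\chi\rightharpoonup0$ as $t\to0$. By \eqref{avg} and \eqref{inv}, the
derivative of $v^n$ at $t=0$ lies in $M^nw+V_1$. By \eqref{q}, the derivative of
$q$ is $\Pi w$.
\end{proof}

Define the subspace
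\[
W'=\{v\in W:\ |M^nv^\sharp|=o(\rho^nn^\nu)\text{ as }n\to\infty\}.
\]

\begin{theorem}\label{generic}
Let $V'\subset V$ be a subspace with $\Pi V'\not\subset W'$. Let $a^0\in V_1$, and
let $\mathcal U$ be a relatively open convex subset of $a^0+V'$ that contains $a^0$
and consists of elliptic points. Then for almost every $a\in\mathcal U$ there is
$c>0$ such that $E(\e)\ge c\,\e^\gamma|\log\e|^\nu$ for all small $\e$.
\end{theorem}

\begin{proof}
By Lemma \ref{analytic}, the class of $q(a)$ in $W/W'$ is analytic on $\mathcal U$
and has nonzero derivative at $a^0$. So it vanishes only on a null set. If
$q\notin W'$, the Jordan decomposition gives $|M^nq^\sharp|\ge c\rho^nn^\nu$ for all
large $n$. We apply Lemma \ref{lower} with $\alpha>\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound follows from Theorem \ref{T1}. If $d=2$, then $W'\neq W$ by the
definition of $\rho$ and $\nu$. If the substitution uses only translations, then
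$M$ acts in the same way on every component of a tensor, and again $W'\ne W$. Apply
Theorem \ref{generic} with $V'=V$ and $a^0=(I,\dots,I)$.
\end{proof}

\section{The pinwheel tiling and proof of Theorem \ref{T4}}

The pinwheel substitution has one tile, the right triangle with legs $2$ and $1$,
and $\theta=\sqrt5$. We describe a triangle by listing the vertex of the right
angle, the end of the long leg, and the end of the short leg. The inflated
triangle $(4,2),(0,0),(5,0)$ is cut into
\begin{gather*}
(2,0),(4,0),(2,1);\qquad(4,1),(2,1),(4,0);\qquad(2,0),(0,0),(2,1);\\
(4,1),(2,1),(4,2);\qquad(4,0),(4,2),(5,0).
\end{gather*}
Take the long leg as first axis and the short leg as second axis. In complex
notation, these five triangles have the frames $z\mapsto z$, $-z$, $-\bar z$,
$-\bar z$, $i\bar z$. The large triangle has the frame $z\mapsto-e^{i\phi}z$, where
$\tan\phi=1/2$. Therefore $M$ is the average of the actions on $\M$ of the maps
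\[
-e^{-i\phi}z,\quad e^{-i\phi}z,\quad e^{-i\phi}\bar z,\quad e^{-i\phi}\bar z,\quad
-ie^{-i\phi}\bar z .
\]
In particular, $M$ preserves every $O(2)$-invariant subspace of $\M$.

On the trivial representation $M=1$, and on the determinant representation
$M=-1/5$. For even $k>0$, let $\mathcal H_k=\mathbb C$, where the rotation by $t$
acts as multiplication by $e^{ikt}$ and $z\mapsto\bar z$ acts as conjugation. On
$\mathcal H_k$,
\[
5Mw=e^{-ik\phi}\big(2w+(2+i^k)\bar w\big).
\]
We have $\cos2\phi=3/5$ and $\cos4\phi=-7/25$. On $\mathcal H_2$, the real linear
map $5M$ has trace $12/5$ and determinant $3$. So the eigenvalues of $M$ there are
complex, of modulus $\sqrt3/5$. On $\mathcal H_4$, it has trace $-28/25$ and
determinant $-5$. So the eigenvalues of $M$ there are $(-14\pm9\sqrt{41})/125$.

\begin{proof}[Proof of Theorem \ref{T4}]
For scalar equations, $\M=\R^2\otimes\R^2$ is the sum of the trivial
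representation, the determinant and $\mathcal H_2$. Hence $\rho=\sqrt3/5$ and
$\gamma=2-\log_53>1$. Part (i) follows from Theorem \ref{T1}.

For elasticity, $\M=(\R^2)^{\otimes4}$ consists of copies of these three
representations and one copy of $\mathcal H_4$. The latter is the space of totally
symmetric trace-free tensors. Hence
\[
\rho=\frac{14+9\sqrt{41}}{125},\qquad\nu=0,
\]
and $\gamma$ has the stated value.

An elasticity tensor $H$ vanishes on skew matrices, so we make the usual
modification. Let $J\xi=(\operatorname{tr}\xi)I-\xi^T$. This tensor is invariant
under $O(2)$, and $\dv(J\nabla u)=0$ for every $u$. In terms of the symmetric and
skew parts of $\xi$,
\[
J\xi\cdot\xi=(\operatorname{tr}\xi)^2-|\xi^{\rm sym}|^2+|\xi^{\rm skew}|^2 .
\]
If $H>\kappa>0$ on symmetric matrices, then $a=H+\kappa J$ is elliptic and defines
the same operator $\LL_\e$. The upper bound follows from Theorem \ref{T1}.

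For the lower bound, let $V'$ be the space of elasticity tensors and
$\mathcal U=\{H+\kappa J:H>\kappa\}$. This set contains isotropic points, which lie
in $V_1$. Since $\mathcal H_4\subset V'$ and $d=2$, we have $\Pi V'\not\subset W'$.
Theorem \ref{generic} applies, and we let $\kappa\to0$ along a sequence.
\end{proof}

\end{document}
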